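\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\secf}{\boldsymbol{I\!I}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wtto}{\stackrel{2}{\rightharpoonup}}
\newcommand{\Wiso}{W^{2,2}_{\iso}(S)}
\newcommand{\Wper}{W^{1,2}_{T\text{-per}}(\R)}
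\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} #2\par\smallskip\noindent}

\title[Homogenization of nonlinear plate bending]{A short proof of the homogenization theorem for nonlinear plate bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neukamm and Olbermann identified the $\Gamma$-limit of Kirchhoff's bending energy for plates with a fine periodic structure. We give a short proof of their full theorem, boundary conditions included. The lower bound comes from an inequality between the values of the second fundamental form at two different points, which survives weak limits. The recovery sequence is explicit: the gradient of the limiting deformation is multiplied by rotations that depend on a single Cartesian coordinate. Developability is the only result on Sobolev isometries that we quote. Line of curvature coordinates and approximation theorems for isometries are not needed.
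\end{abstract}

\maketitle

\section{Introduction}

This note concerns periodic composites in Kirchhoff's theory of plates that bend without stretching. Let $S\subset\R^2$ be a bounded convex domain. The admissible deformations form the set
\[
\Wiso:=\{u\in W^{2,2}(S,\R^3)\,:\,\partial_iu\cdot\partial_ju=\delta_{ij}\text{ a.e.}\}.
\]
Each of them has a normal $n:=\partial_1u\times\partial_2u$ and a second fundamental form $\secf=\secf_u$ with entries $\secf_{ij}:=-\partial_in\cdot\partial_ju=n\cdot\partial_i\partial_ju$. The energy is quadratic in $\secf$, and was derived from three-dimensional elasticity by Friesecke, James and M\"uller \cite{FJM}. With $Y:=[0,1)^2$, the material is described as follows.

\begin{assumption}\label{ass}
The function $Q:\R^2\times\R^{2\times2}_{\mathrm{sym}}\to[0,\infty)$ has these properties:
\begin{itemize}
\item[(Q1)] $Q(\cdot,F)$ is measurable and $Y$-periodic for each $F$;
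\item[(Q2)] $Q(y,\cdot)$ is a quadratic form for a.e.\ $y$;
\item[(Q3)] there is $c>0$ with $c|F|^2\le Q(y,F)\le c^{-1}|F|^2$ for all $F$ and a.e.\ $y$.
\end{itemize}
\end{assumption}

The energy at period $\e>0$ is
\[
\E^\e(u):=\int_SQ\big(\tfrac x\e,\secf(x)\big)\,dx\qquad\text{for }u\in\Wiso,
\]
extended by $+\infty$ to $L^2(S,\R^3)$.

The limit as $\e\downarrow0$ is expressed through the geometry of $u$. A \emph{chord} is a non-empty intersection of $S$ with a line, and a \emph{ruling} of $u$ is a chord on which $\nabla u$ is constant. Let $C_{\nabla u}$ be the set of points near which $\nabla u$ is constant. Every $x\in S\setminus C_{\nabla u}$ lies on exactly one ruling (see Proposition~\ref{P:dev}), and we write $N(x)$ for a unit vector along it. Such a point $x$ is \emph{cylindrical} if, for some unit vector $T$, the set $\{z\in S\setminus C_{\nabla u}:N(z)\cdot T=0\}$ has density one at $x$. Let $\chi_{\nabla u}$ be the indicator function of the set of cylindrical points.

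Almost everywhere, $\secf$ has the form $\mu T\otimes T$ with $\mu\in\R$ and $|T|=1$. On such matrices define
\begin{align}
Q_\av(\mu T\otimes T)&:=\mu^2\int_YQ(y,T\otimes T)\,dy,\notag\\
Q_\ho(\mu T\otimes T)&:=\mu^2\min_{\alpha\in\Wper}\int_YQ\big(y,(1+\alpha'(T\cdot y))\,T\otimes T\big)\,dy,\label{eq:cell}
\end{align}
where $\Wper$ consists of all $\alpha\in W^{1,2}_\loc(\R)$ with $\alpha(\cdot+T\cdot k)=\alpha$ for every $k\in\Z^2$. Finally, put
\begin{equation}\label{eq:Ehom}
\E^\ho(u):=\int_S(1-\chi_{\nabla u})\,Q_\av(\secf)+\chi_{\nabla u}\,Q_\ho(\secf)\,dx\qquad\text{for }u\in\Wiso,
\end{equation}
again extended by $+\infty$. The plate may be clamped along a chord $L_{BC}$. Given an affine isometric immersion $\varphi_{BC}:\R^2\to\R^3$, this means
\begin{equation}\label{BC}\tag{BC}
u=\varphi_{BC},\quad\nabla u=\nabla\varphi_{BC}\qquad\text{on }L_{BC}.
\end{equation}

Our aim is a new proof of the following result of Neukamm and Olbermann.

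\begin{theorem}[{\cite[Theorem 1]{NO}}]\label{T:1}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}[(a)]
\item If $\limsup_{\e\downarrow0}\E^\e(u^\e)<\infty$, then a subsequence of $u^\e-\fint_Su^\e$ converges in $L^2(S,\R^3)$ to an element of $\Wiso$.
\item If $u^\e\to u$ in $L^2(S,\R^3)$, then $\liminf_{\e\downarrow0}\E^\e(u^\e)\ge\E^\ho(u)$.
\item Each $u\in L^2(S,\R^3)$ is the $L^2$-limit of maps $u^\e$ with $\lim_{\e\downarrow0}\E^\e(u^\e)=\E^\ho(u)$. If $u$ lies in $\Wiso$ and obeys \eqref{BC}, the same can be required of every $u^\e$.
\end{enumerate}
\end{theorem}

The proof rests on two observations. The first is that disjoint rulings through nearby points are almost parallel, and that this can be expressed in terms of $\secf$ alone. With $J$ the rotation by $\pi/2$,
\begin{equation}\label{eq:twopoint}
\dist(x,\partial S)\,|\secf(x)J\secf(z)|\le|x-z|\,|\secf(x)|\,|\secf(z)|\qquad\text{for a.e. }(x,z)\in S\times S.
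\end{equation}
Since $x$ and $z$ are independent variables, the products in \eqref{eq:twopoint} pass to weak limits. Sending $z\to x$ afterwards gives a \emph{linear} restriction on the oscillations of the second fundamental form. Together with the Codazzi equations, it yields (b).

The second observation is that the curvature across all rulings orthogonal to a fixed vector $T$ can be changed at once, however irregular their union is. One replaces $\nabla u(x)$ by $P(T\cdot x)\nabla u(x)$, where the rotation $P$ solves a linear ordinary differential equation. This formula is valid on all of $S$, and it yields (c).

In the rest of the introduction we solve the cell problem and compare our argument with earlier ones. Section~\ref{S:2} collects the background, Section~\ref{S:3} treats oscillations by means of \eqref{eq:twopoint}, and Section~\ref{S:4} completes the proof.

\subsection{Cell formula and optimal profile}\label{S:cell}
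Let $\Y:=\R^2/\Z^2$ and $\hat a(k):=\int_Ya(y)e^{-2\pi\ii k\cdot y}\,dy$. Call a unit vector $T$ \emph{rational} if $T=rk_T$ with $r>0$ and $k_T\in\Z^2$. We take $k_T$ with coprime entries. Then $T\cdot\Z^2=r\Z$, so the derivatives $\alpha'$ in \eqref{eq:cell} are exactly the $r$-periodic $L^2_\loc$-functions of mean zero. The substitution $t=T\cdot y$ turns $e^{2\pi\ii lt/r}$ into $e^{2\pi\ii lk_T\cdot y}$, and the vectors $lk_T$, $l\in\Z$, exhaust $\Z^2\cap\R T$. Hence the functions $y\mapsto\alpha'(T\cdot y)$ make up the space
\[
V_T:=\{a\in L^2(\Y,\R)\,:\,\hat a(0)=0,\text{ and }\hat a(k)=0\text{ for }k\notin\R T\}.
\]
If $T$ is not rational, then $T\cdot\Z^2$ is dense in $\R$, every $\alpha\in\Wper$ is constant, and $V_T=\{0\}$. Thus, for $F=\mu T\otimes T$,
\begin{align}
Q_\ho(F)&=\min_{a\in V_T}\int_YQ\big(y,(1+a(y))F\big)\,dy&&\text{for every }T,\label{eq:cellV}\\
Q_\ho(F)&=Q_\av(F)&&\text{if $T$ is not rational.}\label{eq:irr}
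\end{align}

For rational $T$ the minimizer is explicit, as in \cite{NO}. The map $y\mapsto T\cdot y$ is a continuous homomorphism of $\Y$ onto $\R/r\Z$, so it pushes $dy$ forward to $dt/r$. By (Q3) it pushes $Q(y,T\otimes T)\,dy$ forward to $q(t)\,dt/r$ with $c\le q\le c^{-1}$. The integral in \eqref{eq:cell} is therefore $\fint_0^rq\,(1+\alpha')^2$. By the Cauchy--Schwarz inequality it is at least $(\fint_0^rq^{-1})^{-1}$, with equality when $\alpha'$ is the function $b_T$ given by
\begin{equation}\label{eq:bT}
1+b_T:=\frac{q^{-1}}{\fint_0^rq^{-1}}\in[c^2,c^{-2}].
\end{equation}

\subsection{Relation to earlier proofs}
For the lower bound, Neukamm and Olbermann \cite{NO} extend the field $N$ across flat regions, pass to line of curvature coordinates for each member of the sequence, and estimate oscillatory integrals in these coordinates. For the upper bound, they use Hornung's approximation and decomposition theorems \cite{Ho1,Ho2}, modify the deformation patch by patch, glue the pieces, and extract diagonal sequences. Here Lemmas~\ref{L:twopoint} and~\ref{L:bend} take the place of all these steps.

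Cherdantsev and Cherednichenko \cite{CC} reach the same limit from three-dimensional elasticity, for thickness $h\ll\e^2$, and they point out that their method also shortens the proofs in \cite{NO}. They use a structure theorem for two-scale limits of Hessians and a compensated compactness argument to derive the constraint $\det(\secf+\nabla_y^2\psi)=0$ on a periodic corrector $\psi$. To arrive at \eqref{eq:cell} on that route, one must then solve this degenerate Monge--Amp\`ere equation. Our argument gives linear relations for the Fourier coefficients directly.

Several of our ingredients come from earlier work. The mode-by-mode analysis of oscillations, and the idea of multiplying $\secf$ by an oscillating scalar on the cylindrical part, are from \cite{NO}. That non-crossing rulings have locally Lipschitz directions is a standard fact, see \cite{Ki,Pa}, and its uniformity along a sequence is already central in \cite{NO}. Producing isometries by altering a differential equation for a frame goes back to \cite{Pa,Ho1}, where it is done along lines of curvature. The description of the limit by one discontinuous density, as in \eqref{eq:single} below, appears in \cite{CC}.

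\section{Notation and background}\label{S:2}

We write $a^\perp=Ja=(-a_2,a_1)$ and $\nabla^\perp=J\nabla$. Matrices carry the Frobenius norm, and $\chi_A$ is the indicator function of a set $A$. We use three textbook properties of a continuous function $f\in W^{1,2}$ on a bounded convex planar domain, see \cite{EG}:
\begin{itemize}
\item[(S1)] $\nabla f=0$ a.e.\ on each level set of $f$.
\item[(S2)] In any fixed direction, the classical derivative of $f$ exists a.e.\ and equals the weak derivative.
\item[(S3)] The restriction of $f$ to a chord $L$ is its trace, and the trace operator $W^{1,2}\to L^2(L)$ is linear and bounded.
\end{itemize}

\subsection{Isometric immersions of class $W^{2,2}$}
The following developability theorem is already needed to state Theorem~\ref{T:1}. It is due to Pakzad \cite{Pa}, building on work of Kirchheim \cite{Ki}. See also \cite{MP}, and \cite[Theorem 1.1]{LP} for this formulation.

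\begin{proposition}\label{P:dev}
If $u\in\Wiso$, then $\nabla u$ is continuous in $S$, and each point of $S\setminus C_{\nabla u}$ lies on a unique ruling of $u$.
\end{proposition}

In particular, the \emph{frame} $R:=(\partial_1u\,|\,\partial_2u\,|\,n)\in W^{1,2}(S,SO(3))$ of $u$ is continuous, and it is constant on rulings. The next facts are well known, but we include their proofs.

\begin{lemma}\label{L:basic}
Let $u\in\Wiso$.
\begin{enumerate}[(a)]
\item We have $\partial_i\partial_ju=\secf_{ij}\,n$ a.e., and the Codazzi equations hold:
\begin{equation}\label{eq:codazzi}
\int_S\secf\,\nabla^\perp\zeta\,dx=0\qquad\text{for all }\zeta\in C_0^\infty(S).
\end{equation}
\item Almost every $x$ with $\secf(x)\ne0$ lies outside $C_{\nabla u}$ and satisfies $\secf(x)N(x)=0$. At such points $\secf(x)=\mu(x)\,T(x)\otimes T(x)$ with $T(x):=N(x)^\perp$ and $\mu(x)\neq0$.
\item If $u$ and $v\in\Wiso$ both satisfy \eqref{BC} and $\secf_v=\secf_u$, then $v=u$.
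\item Let $v^\e\in\Wiso$, with $v^\e$ and $\secf_{v^\e}$ bounded in $L^2$. Then a subsequence converges to some $v\in\Wiso$, weakly in $W^{2,2}$ and strongly in $W^{1,2}$, and $\secf_{v^\e}\wto\secf_v$ in $L^2$ along it. If all $v^\e$ satisfy \eqref{BC}, so does $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quantity $\partial_i\partial_ju\cdot\partial_lu$ is symmetric in $(i,j)$. By the isometry constraint it is antisymmetric in $(j,l)$. Hence it vanishes, which is the first claim. Next, $\int_Sf\,\nabla g\cdot\nabla^\perp\zeta=-\int_S\zeta\,\nabla g\cdot\nabla^\perp f$ for $f,g\in W^{1,2}(S)$. Apply this to corresponding components $f$ of $n$ and $g$ of $\partial_iu$, and sum over the components. The right-hand side vanishes because $\partial_j\partial_iu\cdot\partial_ln=\secf_{ij}\,n\cdot\partial_ln=0$. This gives \eqref{eq:codazzi}.

(b) Clearly $\secf=0$ a.e.\ in $C_{\nabla u}$. Let $x\notin C_{\nabla u}$ be an $L^2$-Lebesgue point of $\nabla^2u$, and let $f=\partial_iu$. By Poincar\'e's inequality, the maps
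\[
z\mapsto\frac1r\Big(f(x+rz)-\fint_{B(x,r)}f\Big)
\]
converge in $W^{1,2}(B(0,1))$ to $z\mapsto\nabla f(x)z$ as $r\downarrow0$. Each of them is constant on the diameter parallel to $N(x)$. By (S3) so is the limit, that is, $\nabla f(x)N(x)=0$. Thus $\secf(x)N(x)=0$, and the rest follows from the symmetry of $\secf(x)$.

(c) By (a), the skew-symmetric matrices $\Omega_i:=R^\top\partial_iR$ are determined by $\secf$. If $\tilde R$ is the frame of $v$, it follows that $\partial_i(\tilde RR^\top)=\tilde R(\Omega_i+\Omega_i^\top)R^\top=0$. Now \eqref{BC} gives $\tilde R=R$, and then $v=u$.

(d) Since $|\nabla v^\e|^2=2$ and $|\nabla^2v^\e|=|\secf_{v^\e}|$, the sequence is bounded in $W^{2,2}$. By Rellich's theorem a subsequence converges weakly in $W^{2,2}$ and strongly in $W^{1,2}$, with gradients converging a.e. So the limit $v$ is an isometry, and the normals converge boundedly a.e., which gives $\secf_{v^\e}\wto\secf_v$. The last claim follows from (S3).
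\end{proof}

For a unit vector $T$, let
\[
D_T(u):=\{x\in S\,:\,\secf_u(x)\ne0,\ \secf_u(x)T^\perp=0\}
\]
be the set where $u$ is curved in direction $T$. By Lemma~\ref{L:basic}(b), it is contained in $\{x\notin C_{\nabla u}:N(x)\cdot T=0\}$ up to a null set. By Lebesgue's density theorem, almost all of its points are therefore cylindrical. Outside the countably many sets $D_T(u)$ with $T$ rational, we have $Q_\av(\secf)=Q_\ho(\secf)$ by \eqref{eq:irr}. Hence \eqref{eq:Ehom} reduces to
\begin{equation}\label{eq:single}
\E^\ho(u)=\int_SQ_\ho(\secf)\,dx\qquad\text{for }u\in\Wiso.
\end{equation}
Cylindrical points play no further role.

\subsection{Periodic oscillations and two-scale limits}
The Riemann--Lebesgue lemma states that
\begin{equation}\label{eq:RL}
\lim_{\e\downarrow0}\int_Sf(\tfrac x\e)\,g(x)\,dx=\int_Yf\,dy\int_Sg\,dx\qquad\text{for }f\in L^\infty(\Y),\ g\in L^1(S).
\end{equation}
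For $F^\e$ bounded in $L^2(S)$ and $H\in L^2(S\times\Y)$, one writes $F^\e\wtto H$ if
\[
\int_SF^\e(x)\,\psi(x,\tfrac x\e)\,dx\to\int_{S\times Y}H\psi\,dy\,dx\qquad\text{for all }\psi\in C^\infty_0(S\times\Y).
\]
We quote two facts from \cite{Ng,Al}: every bounded sequence in $L^2(S)$ has a subsequence that converges in this sense, and $F^\e\wtto H$ implies $\liminf\|F^\e\|_{L^2(S)}\ge\|H\|_{L^2(S\times Y)}$. For symmetric matrix fields, a standard consequence is that $F^\e\wtto H$ implies
\begin{equation}\label{eq:lsc}
\liminf_{\e\downarrow0}\int_SQ(\tfrac x\e,F^\e)\,dx\ge\int_{S\times Y}Q(y,H)\,dy\,dx.
\end{equation}
Indeed, write $Q(y,F)=|M(y)F|^2$ with a bounded measurable periodic field $M$ of linear maps. It suffices to see that $M(\frac\cdot\e)F^\e\wtto MH$. This is immediate for smooth $M$. It follows in general by approximating $M$ in $L^2(\Y)$ by smooth $\tilde M$, because $\|(M-\tilde M)(\frac\cdot\e)F^\e\|_{L^1(S)}\le C\|M-\tilde M\|_{L^2(Y)}$ for $\e\le1$.

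\section{Oscillations of second fundamental forms}\label{S:3}

The result of this section says that, wherever the limiting plate is curved, the two-scale limit is a competitor in the cell problem \eqref{eq:cellV}.

\begin{proposition}\label{P:osc}
Let $u^\e,u\in\Wiso$ have second fundamental forms $\secf^\e,\secf$. Suppose that $\secf^\e\wto\secf$ in $L^2(S)$ and $\secf^\e\wtto H$. Then for a.e.\ $x$ with $\secf(x)\ne0$ there is $a\in V_{T(x)}$ such that
\begin{equation}\label{eq:H}
H(x,y)=(1+a(y))\,\secf(x)\qquad\text{for a.e. }y.
\end{equation}
\end{proposition}

We deduce this from the following lemma, which is proved afterwards.

\begin{lemma}[Two-point inequality]\label{L:twopoint}
Every $u\in\Wiso$ satisfies \eqref{eq:twopoint}.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:osc}]
For $k\in\Z^2$ put $\omega_k^\e(x):=e^{-2\pi\ii k\cdot x/\e}$, and let $H_k(x)$ be the $k$-th Fourier coefficient of $H(x,\cdot)$. By the definition of two-scale convergence,
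\[
\omega_k^\e\,\secf^\e\wto H_k\quad\text{in }L^2(S).
\]
In particular $H_0=\secf$.

\step{1}{Passing to the limit in the Codazzi equations.}
Let $\phi\in C_0^\infty(S)$. Use \eqref{eq:codazzi} for $u^\e$ with $\zeta=\e\phi\,\omega_k^\e$, for which $\nabla^\perp\zeta=\omega_k^\e(-2\pi\ii\phi\,k^\perp+\e\nabla^\perp\phi)$. In the limit we get $\int_S\phi\,H_kk^\perp=0$, so
\begin{equation}\label{eq:rel1}
H_k(x)\,k^\perp=0\qquad\text{for a.e. }x\in S.
\end{equation}

\step{2}{Passing to the limit in the two-point inequality.}
Along a subsequence, $|\secf^\e|\wto g$ in $L^2(S)$. Since $|\omega_k^\e|=1$, Lemma~\ref{L:twopoint} gives
\[
\big|\dist(x,\partial S)\,\big(\omega_k^\e\secf^\e\big)(x)\,J\,\secf^\e(z)\big|\le|x-z|\,|\secf^\e(x)|\,|\secf^\e(z)|.
\]
If $f^\e\wto f$ and $h^\e\wto h$ in $L^2(S)$, then $f^\e(x)h^\e(z)\wto f(x)h(z)$ in $L^2(S\times S)$: the sequence is bounded, and one may test with products $\phi_1(x)\phi_2(z)$. Moreover, the pairs $(F,\gamma)$ of $L^2$-functions with $|F|\le\gamma$ a.e.\ form a closed convex set, which is therefore weakly closed. Consequently
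\[
\dist(x,\partial S)\,|H_k(x)J\secf(z)|\le|x-z|\,g(x)\,g(z)\qquad\text{for a.e. }(x,z).
\]
Averaging in $z$ we find, for a.e.\ $x$ and all $0<r<\dist(x,\partial S)$,
\[
\dist(x,\partial S)\,\Big|H_k(x)\,J\fint_{B(x,r)}\secf\Big|\le r\,g(x)\fint_{B(x,r)}g.
\]
Letting $r\downarrow0$ at Lebesgue points of $\secf$ and $g$ yields $H_k(x)J\secf(x)=0$. By Lemma~\ref{L:basic}(b), this means
\begin{equation}\label{eq:rel2}
H_k(x)N(x)=0\qquad\text{for a.e. $x$ with }\secf(x)\ne0.
\end{equation}

\step{3}{Combining the two relations.}
Fix $x$ with $\secf(x)\ne0$, outside the countably many null sets above. Since \eqref{eq:rel2} holds for all $k$, the symmetric matrix $H(x,y)$ annihilates $N(x)$ for a.e.\ $y$. It is thus a multiple of $\secf(x)$, so \eqref{eq:H} holds with some $a\in L^2(\Y,\R)$. From $H_0=\secf$ we get $\hat a(0)=0$. For $k\ne0$, relation \eqref{eq:rel1} becomes $\hat a(k)\,T(x)\cdot k^\perp=0$. Hence $a\in V_{T(x)}$.
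\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:twopoint}]
It is enough to consider points $x,z$ at which $\secf\ne0$ and the conclusion of Lemma~\ref{L:basic}(b) holds. For these, \eqref{eq:twopoint} reads
\begin{equation}\label{eq:angle}
\dist(x,\partial S)\,|N(x)\cdot T(z)|\le|x-z|.
\end{equation}
Fix $x$. By (S1), $\secf$ vanishes a.e.\ on $\{\nabla u=\nabla u(x)\}$, so we may assume $\nabla u(z)\ne\nabla u(x)$. The rulings through $x$ and $z$ are then disjoint. If $N(x)\cdot T(z)=0$, there is nothing to prove. Otherwise the lines containing them meet at the point
\[
x+sN(x),\qquad s=\frac{(z-x)\cdot T(z)}{N(x)\cdot T(z)}.
\]
This point cannot lie in $S$. Hence $\dist(x,\partial S)\le|s|$, and \eqref{eq:angle} follows.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:4}

\subsection{Parts (a) and (b) -- compactness and the liminf inequality}

\begin{proof}[Proof of (a)]
For small $\e$ we have $u^\e\in\Wiso$, and $\secf^\e$ is bounded in $L^2$ by (Q3). The maps $u^\e-\fint_Su^\e$ are bounded in $L^2$ by Poincar\'e's inequality. Now apply Lemma~\ref{L:basic}(d).
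\end{proof}

\begin{proof}[Proof of (b)]
We may assume that the lower limit is finite, and pass to a subsequence along which it is a limit. By (Q3), Lemma~\ref{L:basic}(d) and two-scale compactness, we have $u\in\Wiso$ and, along a further subsequence, $\secf^\e\wto\secf$ and $\secf^\e\wtto H$. Then
\[
\lim_{\e\downarrow0}\E^\e(u^\e)\ge\int_{\{\secf\ne0\}}\int_YQ(y,H(x,y))\,dy\,dx\ge\int_{\{\secf\ne0\}}Q_\ho(\secf)\,dx=\E^\ho(u).
\]
The first inequality uses \eqref{eq:lsc} and $Q\ge0$. The second uses Proposition~\ref{P:osc} and \eqref{eq:cellV}. The equality is \eqref{eq:single}.
\end{proof}

\subsection{Part (c) -- an explicit recovery sequence}

The construction repeats a single operation. We state it now and verify it after showing how it gives (c).

\begin{lemma}[Bending about parallel rulings]\label{L:bend}
Let $v\in\Wiso$ satisfy \eqref{BC}, let $T$ be a unit vector, and let $b\in L^\infty(\R)$. Then there is $w\in\Wiso$ satisfying \eqref{BC} and
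\[
\secf_w(x)=\big(1+\chi_{D_T(v)}(x)\,b(T\cdot x)\big)\,\secf_v(x)\qquad\text{for a.e. }x\in S.
\]
\end{lemma}

\begin{proof}[Proof of (c)]
If $u\notin\Wiso$, take $u^\e=u$. So let $u\in\Wiso$. We may assume that $u$ satisfies \eqref{BC}. Indeed, $u$ has at least one ruling, by Proposition~\ref{P:dev} or because it is affine. If no boundary condition is given, we let $L_{BC}$ be this ruling and $\varphi_{BC}$ the first-order Taylor polynomial of $u$ at one of its points.

\step{1}{Definition of the sequence.}
List the rational unit vectors as $T_1,T_2,\dots$, keeping one from each pair $\pm T$. The sets $D_j:=D_{T_j}(u)$, $j\ge1$, are disjoint. Let $D_0$ be the rest of $S$, and let $b_j:=b_{T_j}$ be the optimal profile \eqref{eq:bT}.

Starting from $u$, apply Lemma~\ref{L:bend} successively for $1\le j\le1/\e$, with $T=T_j$ and $b=b_j(\cdot/\e)$. Before the $j$-th application, the current map $v$ has $\secf_v=\lambda\secf$ for a positive function $\lambda$, so $D_{T_j}(v)=D_j$ up to a null set. We end with a map $u^\e\in\Wiso$ that satisfies \eqref{BC} and has second fundamental form
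\begin{equation}\label{eq:recovery}
\secf^\e(x)=\Big(1+\sum_{1\le j\le1/\e}\chi_{D_j}(x)\,b_j\big(T_j\cdot\tfrac x\e\big)\Big)\secf(x).
\end{equation}
By \eqref{eq:bT}, $|\secf^\e|\le c^{-2}|\secf|$ a.e.

\step{2}{Convergence of the maps.}
Each function $y\mapsto b_j(T_j\cdot y)$ is bounded, $Y$-periodic and of mean zero. By \eqref{eq:RL} and the bound just noted, $\secf^\e\wto\secf$ in $L^2(D_j)$ for every $j\ge0$, and hence in $L^2(S)$. The maps $u^\e$ are $1$-Lipschitz and satisfy \eqref{BC}, so they are uniformly bounded. By Lemma~\ref{L:basic}(d), every subsequence has a further subsequence converging in $L^2$ to an isometry that satisfies \eqref{BC} and has second fundamental form $\secf$. By Lemma~\ref{L:basic}(c), that isometry is $u$. Thus $u^\e\to u$ in $L^2$.

\step{3}{Convergence of the energies.}
For $j\ge1$ and $\e\le1/j$ we have
\[
\int_{D_j}Q(\tfrac x\e,\secf^\e)\,dx=\int_{D_j}Q\Big(\tfrac x\e,\big(1+b_j(T_j\cdot\tfrac x\e)\big)T_j\otimes T_j\Big)\,|\secf(x)|^2\,dx.
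\]
By \eqref{eq:RL} and the optimality of $b_j$, this tends to $\int_{D_j}Q_\ho(\secf)$. On $D_0$ we have $\secf^\e=\secf$. Applying \eqref{eq:RL} to the coefficients of $Q$, and then \eqref{eq:irr}, we get
\[
\int_{D_0}Q(\tfrac x\e,\secf^\e)\,dx\to\int_{D_0}Q_\av(\secf)\,dx=\int_{D_0}Q_\ho(\secf)\,dx.
\]
For every $\e$, the contribution of $D_j$ is at most $c^{-5}\int_{D_j}|\secf|^2$, which is summable in $j$. We may therefore sum the limits, and \eqref{eq:single} gives $\E^\e(u^\e)\to\E^\ho(u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:bend}]
Let $R$ and $n$ be the frame and the normal of $v$. For $t$ in the open interval $I:=\{T\cdot x:x\in S\}$, consider the chord $S_t:=\{x\in S:T\cdot x=t\}$, and put
\[
A:=\{t\in I:S_t\text{ is a ruling of }v\},\qquad U:=\bigcup_{t\in A}S_t.
\]
Since $\nabla v$ is continuous, $A$ is closed in $I$. In particular $U$ is measurable.

\step{1}{The derivative of the frame on $U$.}
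By (S2), $\partial_{T^\perp}R=0$ a.e.\ in $U$, and so $\secf_vT^\perp=0$ a.e.\ in $U$. Conversely, by Lemma~\ref{L:basic}(b), almost every point of $D_T(v)$ lies on a ruling orthogonal to $T$, hence in $U$. Therefore
\begin{equation}\label{eq:UD}
\chi_U\,\secf_v=\chi_{D_T(v)}\,\secf_v\qquad\text{a.e. in }S.
\end{equation}

For $t\in A$ let $\rho(t)$ be the value of $R$ on $S_t$. All but countably many $t\in A$ are accumulation points of $A$. For such $t$, at every $x\in S_t$ where the classical derivative $\partial_TR(x)$ exists,
\[
\partial_TR(x)=\lim_{A\ni t'\to t}\frac{\rho(t')-\rho(t)}{t'-t},
\]
which depends on $t$ alone. By (S2), there is thus a function $W:I\to\R^{3\times3}$ with
\begin{equation}\label{eq:W}
\chi_U\,(\partial_TR)R^\top=W(T\cdot x)\qquad\text{a.e. in }S.
\end{equation}
It is skew-symmetric because $RR^\top=\id$. It belongs to $L^2_\loc(I)$ by Fubini's theorem, since the length of $S_t$ is locally bounded away from zero. As $\partial_{T^\perp}R=0$ a.e.\ in $U$, we obtain
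\begin{equation}\label{eq:WR}
(T\cdot e_i)\,W(T\cdot x)\,R=\chi_U\,\partial_iR\qquad\text{a.e. in }S,\quad i=1,2.
\end{equation}

\step{2}{Construction of $w$.}
Fix $x_0\in L_{BC}$, and let $P\in W^{1,2}_\loc(I,\R^{3\times3})$ solve the linear equation
\[
P'=b\,PW,\qquad P(T\cdot x_0)=\id.
\]
Since $W$ is skew-symmetric, $(PP^\top)'=0$, so $P$ takes values in $SO(3)$. Below, $P$ and $b$ are evaluated at $T\cdot x$. The product rule and \eqref{eq:WR} give $\partial_i(PR)=(1+b\chi_U)\,P\,\partial_iR$. By Lemma~\ref{L:basic}(a), the first two columns of this identity read
\begin{equation}\label{eq:curlfree}
\partial_i(P\,\partial_jv)=(1+b\chi_U)\,(\secf_v)_{ij}\,Pn,\qquad i,j=1,2.
\end{equation}
The right-hand side is symmetric in $(i,j)$ and lies in $L^2(S)$. Since $S$ is convex, the bounded continuous field $P\nabla v$ is therefore the gradient of a map $w\in W^{2,2}(S,\R^3)\cap C^1(S,\R^3)$, which we normalize by $w(x_0)=v(x_0)$. As $P$ is a rotation, $w$ is an isometry with normal $Pn$. The formula for $\secf_w$ now follows from \eqref{eq:curlfree} and \eqref{eq:UD}.

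\step{3}{The boundary condition.}
We claim that $P=\id$ on $I_0:=\{T\cdot x:x\in L_{BC}\}$. If $I_0$ is a single point, this is the initial condition. Otherwise $I_0$ is an interval. For $t\in A\cap I_0$ the rulings $S_t$ and $L_{BC}$ meet, so $\rho(t)=R(x_0)$. Thus $\{x\in U:T\cdot x\in I_0\}$ lies in a level set of $R$. By (S1) and \eqref{eq:W}, $W=0$ a.e.\ in $I_0$, which proves the claim.

It follows that $\nabla w=\nabla v$ on $L_{BC}$. Integrating along $L_{BC}$ from $x_0$ gives $w=v$ there, so $w$ satisfies \eqref{BC}.
\end{proof}

\end{document}
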